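# Strong rigidity of right-angled Coxeter groups of arbitrary rank, and their abstract elementary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the strongly rigid right-angled Coxeter groups of every rank in terms of their graphs. This solves the open problem of Hyttinen and Paolini, whose countable case was settled by Paolini and Rabideau. We also determine which Coxeter groups, right-angled or not, have a locally inner automorphism that is not inner. We then give necessary and sufficient conditions for a class of strongly rigid right-angled Coxeter groups to be an abstract elementary class, to have finite character, to be tame, and to be homogeneous.

## 1. Introduction

Throughout, $(W,S)$ is a Coxeter system of arbitrary rank. A *basis* of $W$ is a Coxeter generating set, and $W$ is *strongly rigid* if any two bases are conjugate. For $X\subseteq S$ put $W_X=\langle X\rangle$ and
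$$X^\perp=\{s\in S: sx=xs\text{ for all }x\in X\}.$$
This set may meet $X$. Call $X$ *finitely based* in $S$ if $F^\perp=X^\perp$ for some finite $F\subseteq X$.

Write $\operatorname{ad}(g)$ for conjugation by $g$. A homomorphism $W_X\to W$ is *inner* if it is the restriction of some $\operatorname{ad}(g)$ with $g\in W$. It is *locally inner* if it agrees with some $\operatorname{ad}(g)$ on each finite set. Let $\operatorname{Spe}(W)$ be the group of automorphisms sending each $s\in S$ to a conjugate of $s$.

We identify a graph with its vertex set. All subgraphs and graph embeddings are induced. In the right-angled Coxeter group $W_\Gamma$, adjacent vertices commute, so $\{v\}^\perp$ is the star $\operatorname{st}(v)$. The graph $\Gamma$ has the *star property* if $\operatorname{st}(u)\not\subseteq\operatorname{st}(v)$ whenever $u\ne v$. It is *star-connected* if each $\Gamma\setminus\operatorname{st}(v)$ is connected or empty.

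### Previous results

For finite $\Gamma$, the group $W_\Gamma$ is strongly rigid if and only if $\Gamma$ is star-connected and has the star property [BMMN, Ca, Mü].

Hyttinen and Paolini [HP, Corollaries 2.20 and 2.22] gave two sufficient conditions in arbitrary rank. Their Open Problem 6.7 asks for a necessary and sufficient combinatorial condition, and for the resulting model theory.

The best results so far are due to Paolini and Rabideau. They say that $\Gamma$ has a *finite star base* if it is finitely based in itself, and they prove the following.

- If $\Gamma$ is star-connected, every element of $\operatorname{Spe}(W_\Gamma)$ is locally inner [PR1, Theorem 5.4].
- For **countable** $\Gamma$, we have $\operatorname{Spe}=\operatorname{Inn}$ if and only if $\Gamma$ is star-connected and has a finite star base [PR1, Theorem 1.4].
- These two conditions remain **sufficient** in every cardinality [PR2, Theorem 1.5].

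On the model-theoretic side, [HP, Theorem 5.4] proves smoothness and finite character for certain classes with triangle-free graphs. Under an extra hypothesis on the monster model, [HP, Theorem 5.5] transfers tameness from graphs to groups.

### New results

**Definition.** An *obstruction for* $X\subseteq S$ is an infinite set $K\subseteq S\setminus X^\perp$ such that each $x\in X$ commutes with all but finitely many elements of $K$. An *obstruction*, without qualification, is an obstruction for $S$.

In a graph, then, an obstruction is an infinite set of non-universal vertices such that every vertex is adjacent to all but finitely many of them.

**Theorem A.** *Let $\Gamma$ be a graph of any cardinality. Then $\operatorname{Spe}(W_\Gamma)=\operatorname{Inn}(W_\Gamma)$ if and only if $\Gamma$ is star-connected and has no obstruction. Consequently, $W_\Gamma$ is strongly rigid if and only if $\Gamma$ has the star property, is star-connected, and has no obstruction.*

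The countable criterion is false in every uncountable cardinality. In fact no $L_{\infty,\omega}$-sentence about $\Gamma$ characterizes strong rigidity (Proposition 4.2).

The same notion applies beyond the right-angled case.

**Theorem B.** *Let $(W,S)$ be any Coxeter system.*

1. *Every locally inner automorphism of $W$ is inner if and only if there is no obstruction. If there is one, then $W$ has at least $2^{\aleph_0}$ pairwise non-conjugate bases.*
2. *Suppose $W$ is infinite and $(W,S)$ is irreducible and 2-spherical (all $m_{st}<\infty$). Then $W$ is strongly rigid if and only if there is no obstruction.*

Next, let $\mathcal G$ be an isomorphism-closed class of graphs satisfying the three conditions of Theorem A, ordered by the subgraph relation $\le$. Let $\mathbf K=\mathbf K(\mathcal G)$ be the class of groups isomorphic to $W_\Gamma$ for some $\Gamma\in\mathcal G$. As in [HP], $A\preccurlyeq B$ means that $A$ is generated by a subset of some basis of $B$. We abbreviate "abstract elementary class" to AEC, and amalgamation, joint embedding and arbitrarily large models to AP, JEP and ALM.

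**Theorem C.**

1. *$(\mathbf K,\preccurlyeq)$ is an AEC if and only if $(\mathcal G,\le)$ is an AEC satisfying the following condition.*

   $(\dagger)$ *There are no $X_0\le X_1\le\cdots\le T$ in $\mathcal G$ with $X_0^\perp\supsetneq X_1^\perp\supsetneq\cdots$ in $T$.*

   *In this case the two classes have the same Löwenheim–Skolem number $\mathrm{LS}$, and each of AP, JEP and ALM holds for one class if and only if it holds for the other.*

2. *If $\mathbf K$ is an AEC, it has finite character if and only if, for all $X\le T$ in $\mathcal G$, there is no obstruction for $X$ in $T$. When $\mathrm{LS}=\aleph_0$, this holds if and only if every such $X$ is finitely based in $T$.*

*Suppose now that $\mathbf K$ is an AEC with AP, JEP and ALM.*

3. *For $\mathrm{LS}\le\kappa\le\lambda$, the class $\mathbf K$ is $(\kappa,\lambda)$-tame if and only if $\mathcal G$ is.*
4. *$\mathbf K$ is homogeneous if and only if $\mathcal G$ is homogeneous and every subset of every $T\in\mathcal G$ is finitely based in $T$.*

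Finally, we settle three questions left open in [HP]. The classes $\mathbf K_0$ and $\mathbf K_1$ are recalled in Section 7.

**Corollary D.** *The class $\mathbf K_0$ is tame, and $\mathbf K_1$ is homogeneous. On the class of all right-angled Coxeter groups, $\preccurlyeq$ is not transitive.*

## 2. Standard facts

For (F1)–(F3), see [AB, Chapter 2]. Facts (F1)–(F4) pass from finite to arbitrary rank because each element involves only finitely many generators.

**(F1)** All reduced words for $w$ use the same set of letters, $\operatorname{supp}w$. We have $w\in W_J$ if and only if $\operatorname{supp}w\subseteq J$. Each left coset of $W_J$ has a unique shortest element $g$, and $\ell(gu)=\ell(g)+\ell(u)$ for $u\in W_J$.

**(F2)** If $d$ is shortest in $W_YdW_X$, then $W_X\cap d^{-1}W_Yd=W_{X\cap d^{-1}Yd}$.

**(F3)** $W$ acts faithfully on the real vector space with basis $(e_s)_{s\in S}$ by $s(v)=v-2B(e_s,v)e_s$, where $B(e_s,e_t)=-\cos(\pi/m_{st})$. In particular, the image of $w-1$ lies in the span of the $e_s$ with $s\in\operatorname{supp}w$.

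**(F4)** Let $F\subseteq S$ be finite and irreducible, with $W_F$ infinite. If $wFw^{-1}\subseteq S$, then $w\in W_{F^\perp}$. In particular, $C_W(F)=W_{F^\perp}$.

Fact (F4) follows from [De, Proposition 5.5] (see also [Kr, §3.1]) once we know that $w$ sends the simple roots of $F$ to simple roots. This is automatic. The signs in $we_s=\pm e_{wsw^{-1}}$ agree by irreducibility. They cannot all be negative, because $w$ makes only finitely many positive roots negative.

For right-angled systems we also use the following.

**(F5)** $C_W(X)=W_{X^\perp}$ for every $X\subseteq S$ [Ti; HP, Lemma 2.16]. The abelianization is the $\mathbb F_2$-space with basis $S$. Hence distinct generators are not conjugate, and a generator conjugate into $W_Y$ lies in $Y$. Killing $S\setminus Y$ defines a retraction $\rho_Y:W\to W_Y$.

**(F6)** $W_\Gamma$ is strongly rigid if and only if $\Gamma$ has the star property and $\operatorname{Spe}=\operatorname{Inn}$. This equality implies star-connectedness. Both statements hold in arbitrary rank [Ca; Ti; HP, Proposition 2.6 and Theorem 2.8].

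**(F7)** For finite $\Gamma$, the group $\operatorname{Spe}(W_\Gamma)$ is generated by the *partial conjugations* [Mü]. Each of these conjugates one component of some $\Gamma\setminus\operatorname{st}(v)$ by $v$ and fixes the other vertices.

## 3. Nested cosets

The following lemma is what removes countability assumptions.

**Lemma 3.1.** *Let $(W,S)$ be any Coxeter system and $I$ a directed set. For $i\in I$ let $R_i$ be a left coset of $W_{J_i}$, with $R_j\subseteq R_i$ for $i\le j$. If $\bigcap_iR_i=\varnothing$, there is an infinite $K\subseteq S\setminus\bigcap_iJ_i$ such that $K\setminus J_i$ is finite for every $i$.*

*Proof.* Let $g_i$ be the shortest element of $R_i$. For $i\le j$ we have $J_j\subseteq J_i$ and $g_j=g_iu$ with $u\in W_{J_i}$. The lengths add, so
$$\operatorname{supp}g_i\subseteq\operatorname{supp}g_j\subseteq\operatorname{supp}g_i\cup J_i.\tag{1}$$

If some $i$ had $g_j=g_i$ for all $j\ge i$, then $g_i$ would lie in every coset. So there are $i_0\le i_1\le\cdots$ with
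$$g_{i_{n+1}}=g_{i_n}u_n,\qquad 1\ne u_n\in W_{J_{i_n}}.$$
Let $a_n$ be the last letter of a reduced word for $u_n$. Then $a_n\in J_{i_n}$. Also $a_n\notin J_{i_{n+1}}$, since $g_{i_{n+1}}a_n$ is shorter than $g_{i_{n+1}}$. Thus the $a_n$ are distinct and lie outside $\bigcap_iJ_i$. Put $K=\{a_n:n<\omega\}$.

Fix any $i\in I$. Given $n$, choose $j\ge i,i_{n+1}$. By (1),
$$a_n\in\operatorname{supp}g_{i_{n+1}}\subseteq\operatorname{supp}g_j\subseteq\operatorname{supp}g_i\cup J_i.$$
Hence $K\setminus J_i$ lies in the finite set $\operatorname{supp}g_i$. ∎

In the other direction, let $a_0,a_1,\ldots$ be distinct elements of an obstruction for $X$. For $w\in W_X$ define
$$\varphi(w)=a_0\cdots a_n\,w\,a_n\cdots a_0\qquad(n\text{ sufficiently large}).\tag{2}$$
The right side is eventually constant, so $\varphi:W_X\to W$ is a locally inner embedding. Infinite products of this kind appear in [Ti] and in [HP, Theorems 2.8 and 5.1].

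**Proposition 3.2.** *Let $(W,S)$ be right-angled and $X\subseteq S$. If there is no obstruction for $X$, then every locally inner homomorphism $W_X\to W$ is inner. If there is one, the map (2) is not inner.*

*Proof.* Let $\psi:W_X\to W$ be locally inner. For finite $F\subseteq X$, the set
$$R_F=\{g:\psi=\operatorname{ad}(g)\text{ on }F\}$$
is a left coset of $W_{F^\perp}$, by (F5). If $\psi$ is not inner, these cosets have empty intersection. Lemma 3.1 then gives an obstruction for $X$.

Now suppose that the map (2) is the restriction of $\operatorname{ad}(g)$. Choose $a_k\notin\operatorname{supp}g$, and choose $x\in X$ not commuting with $a_k$. For large $n\ge k$ we have $a_0\cdots a_n\in gW_{\operatorname{st}(x)}$. In the abelianization the left side involves $a_k$, and no element of the right side does. This is a contradiction. ∎

**Lemma 3.3.** *If $X$ is finitely based, there is no obstruction for $X$. The converse holds when $X$ is countable.*

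*Proof.* If $F\subseteq X$ is finite and $F^\perp=X^\perp$, then all but finitely many elements of an obstruction would lie in $X^\perp$, which is impossible.

If $X=\{x_0,x_1,\ldots\}$ is not finitely based, choose $a_n\in\{x_0,\ldots,x_n\}^\perp\setminus X^\perp$. No element is chosen infinitely often, so the $a_n$ form an obstruction for $X$. ∎

## 4. Proof of Theorem A

The next lemma is [PR1, Theorem 5.4]. We include a short proof, which uses their idea of retracting onto a finite subgraph.

**Lemma 4.1.** *If $\Gamma$ is star-connected, every $\alpha\in\operatorname{Spe}(W_\Gamma)$ is locally inner.*

*Proof.* Let $F\subseteq\Gamma$ be finite. Choose a finite $F_1\supseteq F$ with $\alpha(F)\subseteq W_{F_1}$. By adding finitely many paths, choose a finite $F_2\supseteq F_1$ such that, for each $v\in F_1$, the set $F_1\setminus\operatorname{st}(v)$ meets at most one component of $F_2\setminus\operatorname{st}(v)$.

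The kernel of $\rho_Y$ is the normal closure of the generators outside $Y$, so it is invariant under $\operatorname{Spe}$. This gives homomorphisms
$$\operatorname{Spe}(W_\Gamma)\to\operatorname{Spe}(W_{F_2})\to\operatorname{Spe}(W_{F_1}).$$
Consider a partial conjugation of $W_{F_2}$, by $v$ on a component $D$. Its image is trivial if $v\notin F_1$ or $D\cap F_1=\varnothing$. Otherwise its image is $\operatorname{ad}(v)$. By (F7), the image of $\alpha$ in $\operatorname{Spe}(W_{F_1})$ is therefore inner. That image agrees with $\alpha$ on $F$. ∎

**Automorphisms from an obstruction.** The following construction works in every Coxeter system. Suppose there is an obstruction. Choosing elements of it recursively, we obtain an obstruction $K=\{a_0,a_1,\ldots\}$ whose elements commute pairwise.

For $L\subseteq K$, let $\alpha_L(w)$ be the conjugate of $w$ by the product of $L\cap\{a_0,\ldots,a_n\}$, for $n$ large. Each $\alpha_L$ is a locally inner endomorphism, and $\alpha_L\alpha_{L'}=\alpha_{L\triangle L'}$. In particular each $\alpha_L$ is an automorphism. We claim:
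$$\text{if $L$ is infinite, then $\alpha_L(S)$ is not conjugate to $S$.}\tag{3}$$

Suppose $\alpha_L(S)=gSg^{-1}$. Choose $a\in L\setminus\operatorname{supp}g$ commuting with every element of $\operatorname{supp}g$. Choose $t\in S$ not commuting with $a$. Then $t\notin\operatorname{supp}g$ and $t\notin K$. The element $\alpha_L(t)$ is the reflection in the root
$$e_t-2\sum_{b\in L}B(e_b,e_t)e_b,$$
where the sum has finitely many non-zero terms. By (F3), its support contains both $t$ and $a$. But an element of $gSg^{-1}$ has at most one letter outside $\operatorname{supp}g$ in its support. This proves (3).

*Proof of Theorem A.* If $\Gamma$ is star-connected and has no obstruction, then $\operatorname{Spe}=\operatorname{Inn}$ by Lemma 4.1 and Proposition 3.2.

Conversely, suppose $\operatorname{Spe}=\operatorname{Inn}$. Then $\Gamma$ is star-connected by (F6). An obstruction would give $\alpha_K\in\operatorname{Spe}\setminus\operatorname{Inn}$, by (3). The statement about strong rigidity now follows from (F6). ∎

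By Lemma 3.3, Theorem A contains the criteria of Paolini and Rabideau quoted above. We now show that it goes further. Call a graph *random* if, for all disjoint finite vertex sets $U,V$, some vertex outside $U\cup V$ is adjacent to all of $U$ and none of $V$.

**Proposition 4.2.** *For each uncountable $\kappa$ there are random graphs $\Gamma,\Gamma'$ of size $\kappa$ such that $W_\Gamma$ is strongly rigid and $W_{\Gamma'}$ is not. These graphs are $L_{\infty,\omega}$-equivalent, and neither has a finite star base.*

*Proof.* The extension property implies that a random graph $S$ is star-connected, has the star property, and satisfies $S^\perp=\varnothing\ne F^\perp$ for every finite $F$. Any two random graphs are $L_{\infty,\omega}$-equivalent, by back-and-forth. Every graph of size $\kappa$ embeds in a random graph of size $\kappa$, and unions of chains of random graphs are random.

Let $\Gamma$ be the union of a chain $(\Gamma_i)_{i<\omega_1}$ of random graphs of size $\kappa$, where $\Gamma_{i+1}$ has a new vertex adjacent to nothing in $\Gamma_i$. Every countable set lies in some $\Gamma_i$, so it is not an obstruction. Infinite subsets of obstructions are obstructions, so $\Gamma$ has none.

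Let $\Gamma'$ be the union of a chain $(\Gamma'_n)_{n<\omega}$ of random graphs of size $\kappa$, where $\Gamma'_{n+1}$ has a new vertex $a_n$ adjacent to all of $\Gamma'_n$. The $a_n$ form an obstruction. Now apply Theorem A. ∎

## 5. Proof of Theorem B

Suppose there is an obstruction. By (3), the locally inner automorphism $\alpha_K$ is not inner. Moreover, $\alpha_L(S)$ and $\alpha_{L'}(S)$ are non-conjugate whenever $L\triangle L'$ is infinite. This gives $2^{\aleph_0}$ pairwise non-conjugate bases, and proves necessity in both parts.

For the rest of this section, assume there is no obstruction.

**Lemma 5.1.** *Let $C$ be an irreducible component of $S$ with $W_C$ infinite. Let $\mathcal F_C$ be the family of finite irreducible $F\subseteq C$ with $W_F$ infinite. Then $\mathcal F_C$ is directed and has union $C$. Every decreasing family of left cosets $R_F$ of $W_{F^\perp}$, indexed by $F\in\mathcal F_C$, has non-empty intersection.*

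*Proof.* This is clear if $C$ is finite. Suppose $C$ is infinite. Since $C$ is not an obstruction, some $s\in C$ fails to commute with infinitely many generators. Any four of them, together with $s$, generate an infinite group, by the classification of finite Coxeter groups. So $\mathcal F_C\neq\varnothing$, and irreducibility of $C$ gives the first assertion.

If the cosets had empty intersection, Lemma 3.1 would give an obstruction for $C$. It would lie in $S\setminus C^\perp\subseteq C$, and so would be an obstruction for $S$. ∎

*Proof of B(1).* Only finitely many irreducible components have more than one element. Otherwise, one generator from each of them would form an obstruction.

Let $\alpha$ be a locally inner automorphism. It fixes the singleton components, which are central. On each other component $C$ it agrees with some $\operatorname{ad}(g_C)$. For finite $C$ this is immediate. For infinite $C$, apply (F4) and Lemma 5.1 to the sets $\{g:\alpha=\operatorname{ad}(g)\text{ on }F\}$.

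Since $W=\bigoplus_CW_C$, we may take $g_C\in W_C$. Then $\alpha$ is conjugation by the finite product of the $g_C$. ∎

*Proof of B(2).* Let $S'$ be another basis. We use three known results.

- In an infinite irreducible 2-spherical Coxeter group of any rank, all bases have the same set of reflections [Nu].
- A subgroup $H$ generated by reflections of $(W,S')$ has a canonical basis $\chi(H)\supseteq S'\cap H$. Every reflection in $H$ is $H$-conjugate to an element of $\chi(H)$ [Dy1].
- Let $(H,F)$ be irreducible and 2-spherical of finite rank, with $H$ infinite. If $F$ consists of reflections for another basis of $H$, then the two bases are conjugate [CM].

Thus $\chi(W_F)$ is conjugate to $F$ for each $F\in\mathcal F_S$. Every finite subset of $S'$ lies in some such $\chi(W_F)$, and so can be conjugated into $S$.

For $F\in\mathcal F_S$ put $R_F=\{g:gFg^{-1}\subseteq S'\}$. We first show that $R_F\ne\varnothing$. Choose a finite $F'\subseteq S'$ with $F\subseteq\langle F'\rangle$, and choose $h$ with $Y=hF'h^{-1}\subseteq S$. Let $d$ be shortest in $W_YhW_F$. Then $W_F\le d^{-1}W_Yd$, so (F2) gives $dFd^{-1}\subseteq Y$. Hence $h^{-1}d\in R_F$.

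If $g,g'\in R_F$, some $k$ conjugates the finite set $gFg^{-1}\cup g'Fg'^{-1}$ into $S$. By (F4), both $kg$ and $kg'$ lie in $W_{F^\perp}$. It follows that $R_F$ is a single left coset of $W_{F^\perp}$.

Lemma 5.1 now gives $g$ with $gSg^{-1}\subseteq S'$. Equality holds because no proper subset of a basis generates $W$. ∎

Root bases in infinite rank are studied in [Dy2], and rigidity of 2-spherical systems of infinite rank in [MN], whose full text I have not consulted. I claim no novelty for the local step above, that finite subsets of $S'$ can be conjugated into $S$. The contribution here is the exact condition for passing to global conjugacy.

## 6. Proof of Theorem C

All groups in this section are right-angled. A graph embedding and the group embedding it induces are denoted by the same letter. By strong rigidity, $W_Y\in\mathbf K$ implies $Y\in\mathcal G$.

**Lemma 6.1.** *Let $X,T\in\mathcal G$.*

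(a) *The $\preccurlyeq$-submodels of $W_T$ are the groups $gW_Yg^{-1}$ with $Y\le T$ in $\mathcal G$.*

(b) *The $\preccurlyeq$-embeddings $W_X\to W_T$ are the maps $f=\operatorname{ad}(g)\sigma$, where $\sigma:X\to T$ is a graph embedding. The assignment $f\mapsto\sigma$ is well defined and respects composition.*

(c) *If $X\le T$ and $\varphi:W_X\to W_T$ is locally inner, then $\varphi(W_X)\preccurlyeq W_T$ if and only if $\varphi$ is inner.*

*Proof.* Part (a) follows from strong rigidity of $W_T$.

For (b), maps of the stated form are $\preccurlyeq$-embeddings by (a). Conversely, let $f$ have image $gW_Yg^{-1}$. This group is strongly rigid, so its bases $f(X)$ and $gYg^{-1}$ are conjugate. Hence $f$ has the stated form. By (F5), $\sigma(x)$ is the unique vertex conjugate to $f(x)$, which gives the remaining assertions.

For (c), apply (b). The graph embedding attached to $\varphi$ must be the inclusion. ∎

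### Part (1)

Suppose $\mathcal G$ is an AEC satisfying $(\dagger)$. The axioms other than smoothness are in [HP, Theorem 5.2]. We recall the short arguments.

Transitivity follows from Lemma 6.1(b). For coherence, suppose $gW_Xg^{-1}\le W_Y$ inside $W_T$. Then $X\subseteq Y$, and applying $\rho_Y$ replaces $g$ by an element of $W_Y$. The Löwenheim–Skolem axiom follows by applying that of $\mathcal G$ to supports.

Let $(A_i)$ be a continuous $\preccurlyeq$-chain. All bases of $A_i$ are conjugate in $A_i$, so each of them extends to a basis of $A_{i+1}$. Taking unions at limits, we obtain increasing bases $X_i$. Their union $X\in\mathcal G$ is a basis of $A=\bigcup A_i$. Thus $A\in\mathbf K$ and $A_i\preccurlyeq A$.

For smoothness, suppose also that each $A_i\preccurlyeq W_T$. Send each $x\in X$ to the unique vertex of $T$ conjugate to it. By Lemma 6.1(b), this is a graph embedding on each $X_i$, and hence on $X$. Identify $X$ with its image. The inclusion of $A$ becomes a map $\varphi:W_X\to W_T$ that is inner on each $W_{X_i}$.

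The sets $\{g:\varphi=\operatorname{ad}(g)\text{ on }X_i\}$ are decreasing cosets of the groups $W_{X_i^\perp}$. By $(\dagger)$ they are eventually constant. So $\varphi$ is inner, and $A\preccurlyeq W_T$.

Conversely, suppose $\mathbf K$ is an AEC. Since $W_{\bigcup X_i}=\bigcup W_{X_i}$, the class $\mathcal G$ is closed under unions of chains. A vertex set contained in $gW_Yg^{-1}$ is contained in $Y$, so the Löwenheim–Skolem axiom passes to $\mathcal G$ with the same bound. The remaining axioms are automatic for $\le$.

If $(\dagger)$ fails, choose $a_n\in X_n^\perp\setminus X_{n+1}^\perp$. These form an obstruction for $X=\bigcup X_n\in\mathcal G$. The map (2) is inner on each $W_{X_n}$ but, by Proposition 3.2, not on $W_X$. By Lemma 6.1(c), the chain $(\varphi(W_{X_n}))_n$ violates smoothness in $W_T$.

Finally, let $f_i=\operatorname{ad}(g_i)\sigma_i$, for $i=0,1$, have a common domain. If graph embeddings $\tau_i$ amalgamate the $\sigma_i$, then the maps $\tau_i\operatorname{ad}(g_i^{-1})$ amalgamate the $f_i$. Conversely, an amalgam of groups gives an amalgam of graphs by Lemma 6.1(b). The same lemma handles JEP, and ALM is clear. ∎

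### Part (2)

Finite character means the following. Suppose $A\le B$ are in $\mathbf K$, and each finite subset of $A$ is fixed pointwise by some $\preccurlyeq$-embedding $A\to B$. Then $A\preccurlyeq B$.

Let $A\le B=W_T$ be such a pair, and let $X$ be a basis of $A$. By Lemma 6.1(b), each $x\in X$ is conjugate to a unique vertex of $T$. The resulting map is a graph embedding on every finite subset of $X$, and hence on $X$. After identifying $X$ with its image, the inclusion of $A$ becomes a locally inner map $W_X\to W_T$. If there is no obstruction for $X$, this map is inner by Proposition 3.2. Hence $A\preccurlyeq B$.

Conversely, an obstruction for $X\le T$ gives a locally inner map $\varphi$ with $A=\varphi(W_X)\not\preccurlyeq W_T$. Given a finite $Z\subseteq A$, choose $g$ such that $\varphi=\operatorname{ad}(g)$ on $\varphi^{-1}(Z)$. Then $\operatorname{ad}(g)\varphi^{-1}$ is a $\preccurlyeq$-embedding fixing $Z$. So finite character fails.

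Now let $\mathrm{LS}=\aleph_0$, and suppose $X\le T$ are in $\mathcal G$ with $X$ not finitely based. Build countable $X_0\le X_1\le\cdots\le X$ in $\mathcal G$ such that, for each finite $F\subseteq X_n$, some $x\in X_{n+1}$ has $(F\cup\{x\})^\perp\ne F^\perp$. Their union is a countable member of $\mathcal G$ that is not finitely based in $T$. The last assertion now follows from Lemma 3.3. ∎

### Types and minimal supports

Assume AP, JEP and ALM. Let $M\in\mathcal G$ be a monster model. Thus small members of $\mathcal G$ embed in $M$, and isomorphisms between small submodels extend to automorphisms.

By Lemma 6.1, $W_M$ is a monster model for $\mathbf K$, and its automorphisms are the maps $\operatorname{ad}(g)\sigma$ with $\sigma\in\operatorname{Aut}(M)$. Galois types over a set are the orbits of its pointwise stabilizer. By (F5),
$$\operatorname{Aut}(W_M/W_Y)=\{\operatorname{ad}(g)\sigma:\ g\in W_{Y^\perp},\ \sigma\in\operatorname{Aut}(M/Y)\}.\tag{4}$$
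In particular, two sequences of *vertices* have the same $\mathbf K$-type over $W_Y$ if and only if they have the same $\mathcal G$-type over $Y$.

Tuples are conjugated simultaneously. The support of a tuple is the union of the supports of its entries.

**Lemma 6.2.** *Let $P\subseteq S$ and let $\bar c$ be a finite tuple in $W$. Among the supports of the $W_P$-conjugates of $\bar c$ there is a least one, $E_P(\bar c)$.*

*Proof.* Let $\bar a$ be a $W_P$-conjugate whose support $U$ is minimal. Let $\bar b=g\bar ag^{-1}$, with $g\in W_P$, have support $V$. Applying $\rho_V$ gives
$$\bar b=\rho_V(g)\,\rho_V(\bar a)\,\rho_V(g)^{-1}.$$
Since $\rho_V(g)\in W_P$, the tuple $\rho_V(\bar a)$ is a $W_P$-conjugate of $\bar c$. Its support lies in $U\cap V$, so $U\subseteq V$. ∎

Write $E=E_S$. This is the usual essential support (compare [AM]). It can only grow when entries are added to the tuple.

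### Part (3)

Recall that $(\kappa,\lambda)$-tameness says that types of finite tuples over a model of size $\lambda$ are determined by their restrictions to strong submodels of size $\kappa$. We may assume $\kappa<\lambda$.

Up to conjugacy, a strong submodel of $W_M$ of size $\lambda$ is $W_X$ with $|X|=\lambda$. Let $\mathcal D$ be the directed family of all $Y\le X$ in $\mathcal G$ of size $\kappa$. Every strong submodel of $W_X$ of size $\kappa$ lies in some $W_Y$ with $Y\in\mathcal D$. So tameness of $\mathbf K$, applied to tuples of vertices, implies tameness of $\mathcal G$.

Conversely, let $\mathcal G$ be $(\kappa,\lambda)$-tame. Suppose $\bar a$ and $\bar b$ have the same type over $W_Y$ for every $Y\in\mathcal D$. Put $P=X^\perp$, computed in $M$. By $(\dagger)$, there is $Y_0\in\mathcal D$ with $Y_0^\perp=P$. Conjugating $\bar a$ by an element of $W_P$ does not change its type over $W_X$. We may therefore assume that its support is $U=E_P(\bar a)$.

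For $Y\supseteq Y_0$ in $\mathcal D$, formula (4) gives $\sigma_Y\in\operatorname{Aut}(M/Y)$ such that $\sigma_Y(\bar a)$ is $W_P$-conjugate to $\bar b$. Since $\sigma_Y$ preserves $Y^\perp=P$, it maps $U$ bijectively onto $E_P(\bar b)$. There are only finitely many such bijections. So one of them, $\tau$, occurs for a cofinal set of $Y$.

An enumeration of $U$ and its image under $\tau$ then have the same $\mathcal G$-type over every $Y\in\mathcal D$. By tameness, $\tau$ extends to some $\sigma\in\operatorname{Aut}(M/X)$. Now $\sigma(\bar a)$ is $W_P$-conjugate to $\bar b$. By (4), $\bar a$ and $\bar b$ have the same type over $W_X$. ∎

### Part (4)

We need a chain condition for the centralizers of arbitrary subsets.

**Lemma 6.3.** *Suppose every subset of $S$ is finitely based. Then every $H\subseteq W$ has a finite subset $I$ with $C_W(I)=C_W(H)$.*

*Proof.* We first show that, if a finite set $I$ has support $U=E(I)$, then
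$$gIg^{-1}\subseteq W_Y\quad\Longrightarrow\quad g\in W_YW_{U^\perp}.\tag{5}$$
Write $g=udv$, with $u\in W_Y$, $v\in W_U$ and $d$ shortest in the double coset. By (F2), $vIv^{-1}\subseteq W_{U\cap d^{-1}Yd}$. Minimality of $U$ gives $dUd^{-1}\subseteq Y$. Distinct generators are not conjugate, so $d$ centralizes $U$ and $U\subseteq Y$. Hence $g=uvd\in W_YW_{U^\perp}$, which proves (5).

The sets $E(I)$, for finite $I\subseteq H$, form a directed family, and their union is finitely based. So there is a finite $I_0\subseteq H$ such that $E(I)^\perp$ has a constant value $P$ for all finite $I$ with $I_0\subseteq I\subseteq H$. After conjugating $H$, assume that $I_0$ has support $U=E(I_0)$.

Fix such an $I$, and choose $g$ with $gIg^{-1}\subseteq W_{E(I)}$. By (5) applied to $I_0$, we have $g\in W_{E(I)}W_P$, so $g$ normalizes $W_{E(I)}$. Hence $I\subseteq W_{E(I)}$, and $W_P$ centralizes $I$. Applying (5) again gives $C_W(I)\subseteq C_W(I_0)\subseteq W_UW_P$. Therefore
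$$C_W(I)=(C_W(I)\cap W_U)\,W_P.\tag{6}$$

In the representation (F3), the group $W_U$ lies in the finite-dimensional algebra $\mathcal A$ spanned by the identity and the maps $v\mapsto B(e_s,v)e_t$, for $s,t\in U$. Choose a finite $I\supseteq I_0$ for which the subspace of $\mathcal A$ commuting with $I$ has least dimension. Enlarging $I$ does not change that subspace, so by (6) it does not change $C_W(I)$. Thus $C_W(I)=C_W(H)$. ∎

Homogeneity means that two small sequences have the same type whenever all their corresponding finite subsequences do.

*Necessity.* Let $\mathbf K$ be homogeneous. Considering sequences of vertices shows that $\mathcal G$ is homogeneous.

Suppose some subset of some $T\in\mathcal G$ is not finitely based. Choose $x_0,x_1,\ldots$ in it so that the sets $\{x_0,\ldots,x_n\}^\perp$ strictly decrease. By Lemma 3.3, the set $X=\{x_n:n<\omega\}$ has a countable obstruction $K$. Some small member of $\mathcal G$ contains $X\cup K$, so we may assume $X\cup K\subseteq M$.

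Let $\varphi:W_X\to W_M$ be the map (2). The sequences $(x_n)$ and $(\varphi(x_n))$ have the same type on every finite set of indices. So some $\operatorname{ad}(g)\sigma$ extends $\varphi$. By (F5), $\sigma$ fixes $X$ pointwise. Thus $\varphi$ is inner, contradicting Proposition 3.2.

*Sufficiency.* Let $(a_i)$ and $(b_i)$ be small sequences such that the subtuples $a_I$ and $b_I$ have the same type for every finite index set $I$. Put
$$\Sigma_I=\{\sigma|_{E(a_I)}:\ \sigma\in\operatorname{Aut}(M),\ \sigma(a_I)\text{ is conjugate to }b_I\}.$$
This is a non-empty set of bijections $E(a_I)\to E(b_I)$, so it is finite. Under restriction the $\Sigma_I$ form an inverse system, whose limit is non-empty by compactness.

An element of the limit is a map on the small set $\bigcup_IE(a_I)$, and each of its finite restrictions extends to an automorphism of $M$. By homogeneity of $\mathcal G$, the whole map extends to some $\sigma\in\operatorname{Aut}(M)$. Since $a_I$ can be conjugated into $W_{E(a_I)}$, the tuple $\sigma(a_I)$ is conjugate to $b_I$ for every $I$. Choose $g_I$ with $g_I\sigma(a_I)g_I^{-1}=b_I$.

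By Lemma 6.3, there is a finite $I_0$ such that $\sigma(a_{I_0})$ has the same centralizer as the whole sequence $(\sigma(a_i))$. For $I\supseteq I_0$, the element $g_{I_0}^{-1}g_I$ lies in this centralizer. Hence $\operatorname{ad}(g_{I_0})\sigma$ sends every $a_i$ to $b_i$. ∎

## 7. Applications

Let $\mathcal G_0$ be the class of triangle-free, star-connected graphs that have the star property and contain a 4-cycle. Let $\mathcal G_1$ be the class of barycentric subdivisions of complete graphs on at least four vertices. The classes $\mathbf K_i=\mathbf K(\mathcal G_i)$ are finitary AECs [HP, Theorems 5.7 and 5.10]. That is, they have $\mathrm{LS}=\aleph_0$, AP, JEP, ALM and finite character.

*Proof of Corollary D.*

**$\mathbf K_0$ is tame.** Let $f:Z\to Z'$ be an isomorphism between small subgraphs of the monster $M$ of $\mathcal G_0$. Choose small submodels $Y\supseteq Z$ and $Y'\supseteq Z'$. Glue disjoint copies of them along $f$, adding no further edges. The result is triangle-free and contains a 4-cycle. By [HP, Lemma 5.6], it is a subgraph of a small member of $\mathcal G_0$.

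Embedding that member in $M$ over $Y'$ extends $f$ to $Y$, and hence to an automorphism of $M$. So Galois types in $\mathcal G_0$ are quantifier-free types, and $\mathcal G_0$ is tame. Theorem C(3) applies.

**$\mathbf K_1$ is homogeneous.** The monster of $\mathcal G_1$ consists of the one- and two-element subsets of a large set $\Omega$, with adjacency given by proper inclusion. Its automorphism group is $\operatorname{Sym}(\Omega)$.

Suppose two small sequences of such subsets have all corresponding finite subsequences in the same orbit. A finite subsequence has finite union, so only finitely many bijections of the unions carry it to its counterpart. Compactness gives a bijection between the unions of the full sequences that carries one to the other. These unions are small, so the bijection extends to a permutation of $\Omega$. Thus $\mathcal G_1$ is homogeneous.

Distinct vertices $u,v$ satisfy $|\{u,v\}^\perp|\le2$, so every vertex set is finitely based. Theorem C(4) applies.

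**$\preccurlyeq$ is not transitive.** Let $\Gamma$ be a pentagon, with adjacent vertices $a,b$. Since $\{ab,b\}$ is a basis of $\langle a,b\rangle$, we have $\langle ab\rangle\preccurlyeq\langle a,b\rangle\preccurlyeq W_\Gamma$. But $W_\Gamma$ is strongly rigid, and $ab$ is not conjugate to a vertex. Hence $\langle ab\rangle\not\preccurlyeq W_\Gamma$. ∎

Theorem C also applies outside the triangle-free setting of [HP, Theorem 5.4].

**Example.** For $n\ge3$, let $\mathcal H_n$ be the class of models of the theory of Henson's generic $K_n$-free graph. This complete theory has quantifier elimination. So $(\mathcal H_n,\le)$ is a tame AEC with AP, JEP, ALM and $\mathrm{LS}=\aleph_0$. The extension axioms give star-connectedness and the star property.

Every model contains two disjoint $(n-1)$-cliques $Q,Q'$, and $(Q\cup Q')^\perp=\varnothing$ in every $K_n$-free extension. By Lemma 3.3 and Theorems A and C, $\mathbf K(\mathcal H_n)$ is a tame finitary AEC of strongly rigid groups.
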